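# The sharp quasi-invariance threshold for the periodic Benjamin–Ono–BBM equation and the integrability of the transported density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forlano proved that the Gaussian measures $\mu_s$ are quasi-invariant under the periodic BO-BBM flow for $s>1/2$. He conjectured singularity for $0<s\le 1/2$, where no flow had been constructed. We construct a global flow for all Hölder continuous mean-zero data and prove the conjecture, for every nonzero time and including $s=1/2$. For $s>1/2$ we give a formula for the density. Its critical integrability exponent $p$ on the energy ball of radius $R$ satisfies $\log\frac p{p-1}\asymp R|t|$. Without the energy cutoff, the density lies in $L(\log L)^k$ for every $k$, but in no $L^p$ with $p>1$.

## 1. Introduction

We study real mean-zero solutions, on $\mathbb T=\mathbb R/2\pi\mathbb Z$, of
$$\partial_tu+|D|\partial_tu+\partial_xu+\partial_x(u^2)=0.$$
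Equivalently,
$$\partial_tu=-J(u+u^2),\qquad \widehat{Jf}(n)=i\omega(n)\hat f(n),\qquad \omega(n)=\frac n{1+|n|}.\tag{1}$$
Integrals over $\mathbb T$ are normalised, and $\|u\|_{H^\sigma}^2=\sum_{n\ne0}|n|^{2\sigma}|\hat u(n)|^2$. As in [1], the conserved energy and its balls are
$$E(u)^2=2\pi\sum_n(1+|n|)|\hat u(n)|^2,\qquad B_R=\{E\le R\}.$$
The measure $\mu_s$ is the law of $\sum_{n\ne0}g_n|n|^{-s-1/2}e^{inx}$, where $(g_n)_{n\ge1}$ are independent standard complex Gaussians and $g_{-n}=\bar g_n$. Its Cameron–Martin space is $\mathcal H=H^{s+1/2}$. For $s\le1/2$ the energy is almost surely infinite.

### Previous results

Equation (1) has a global flow $\Phi_t$ on $H^\sigma$ for $\sigma\ge1/2$, by work of Mammeri and of Angulo–Scialom–Banquet (see [1, 8], and [9] for related equations). Following Tzvetkov [3], Genovese–Lucà–Tzvetkov [2] proved that $(\Phi_t)_\#\mu_s$ is equivalent to $\mu_s$ for $s>1$.

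The best result I know of is Forlano's [1, Theorem 1.1]. It gives equivalence for $s>1/2$, with a density whose restriction to $B_R$ lies in $L^{p(t,R)}$, for an exponent $p(t,R)>1$ that tends to $1$ as $|t|\to\infty$. That paper leaves four problems open:

1. Construct a flow, even locally in time, for $\mu_s$-typical data when $0<s\le1/2$.
2. Prove the conjectured singularity in that range.
3. Find a formula for the density (a problem also raised in [2]).
4. Decide whether the cutoff to $B_R$ can be removed from the $L^p$ bound.

For the cubic Szegő equation, Coe–Tolomeo [4] found a transition from quasi-invariance to singularity. Their singularity theorem excludes a countable set of times, the threshold regularity, and one further regularity. See [5, 6, 7] for negative results on other equations.

### New results

We solve all four problems. For $0<\alpha<1$, let $\mathcal C^\alpha$ be the closure in $C^\alpha(\mathbb T)$ of the real mean-zero trigonometric polynomials. Every real mean-zero Hölder function lies in some $\mathcal C^\alpha$, and $\mu_s(\mathcal C^\alpha)=1$ when $\alpha<s$.

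**Theorem 1.** Let $0<\alpha<1$. Every $u_0\in\mathcal C^\alpha$ gives a unique solution $u\in C^1(\mathbb R;\mathcal C^\alpha)$ of (1). On bounded time intervals it depends real-analytically on $u_0$. The flow $\Phi_t$ preserves $H^\sigma$ regularity for $\sigma>1/2$.

Put $\Psi=\sum_{j=1}^3|n_j|^{2s+1}\omega(n_j)$ and
$$Q_N(u)=\frac i3\sum_{\substack{n_1+n_2+n_3=0\\0<|n_j|\le N}}\Psi\,\hat u(n_1)\hat u(n_2)\hat u(n_3).$$

**Theorem 2.** Let $s>0$ and $t\ne0$.

(a) If $s\le1/2$, then $(\Phi_t)_\#\mu_s$ and $\mu_s$ are mutually singular.

(b) If $s>1/2$, then $Q=\lim Q_N$ exists in $L^r(\mu_s)$ for all $r<\infty$, and the two measures are equivalent. The density is
$$f_t(u)=\frac{d(\Phi_t)_\#\mu_s}{d\mu_s}(u)=\exp\Big(\int_0^tQ(\Phi_{-\tau}u)\,d\tau\Big),$$
where the integral converges absolutely for $\mu_s$-almost every $u$.

**Theorem 3.** Let $s>1/2$. There is $C_s>0$ such that the following holds for all $t\ne0$, $R>0$ and $1<p<\infty$, with $p'=p/(p-1)$.

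(a) If $\log p'>C_sR|t|$, then $f_t\mathbf 1_{B_R}\in L^p(\mu_s)$.

(b) If $\log p'<\frac{2s}{\sqrt\pi}R|t|$, then $f_t\mathbf 1_{B_R}\notin L^p(\mu_s)$. In particular, $f_t$ belongs to no $L^p(\mu_s)$ with $p>1$.

(c) For every $k\ge1$, $\int(1+f_t)|\log f_t|^k\,d\mu_s<\infty$.

The equivalence in Theorem 2(b) is Forlano's result, and an exponent with the long-time behaviour of Theorem 3(a) is implicit in his proof. We reprove both. To my knowledge the other assertions are new. Theorem 3(b) shows that the loss of integrability in [1, 2] really occurs, at every energy level. We do not determine the optimal constant $C_s$.

**Sources of the methods.** The Hankel operator identity in Section 2 is a perturbed form of Thirouin's Lax pair for the quadratic Szegő equation [11], which builds on Gérard–Grellier [10]. The rational profiles in Section 5 are modelled on the same works. Section 3 uses controlled increments in the sense of Gubinelli [13]; a related paralinear decomposition appears in [4]. The form of the density goes back to Cruzeiro [14] (see also [15]). The time-dependent exponent in Section 4 is Gross's device [16]. The standard Gaussian tools can be found in [17].

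**Conventions.** The symmetry $u(t,x)\mapsto u(-t,-x)$ lets us assume $t>0$. We write $u=w+\bar w$, where $w$ is the positive-frequency part, and $\delta_hf(x)=f(x+h)-f(x)$. For $\chi\in C_c^\infty(0,\infty)$ and $N\ge1$, let $\chi_N$ be the multiplier with symbol $\chi(n/N)$. Then
$$\chi_Nf=\int_{\mathbb R}k(h)\,\delta_{h/N}f\,dh\tag{2}$$
for a Schwartz function $k$ with $\int k=0$. Fix $0\le\eta\in C_c^\infty(1/2,2)$ with $\sum_K\eta(n/K)=1$ for $n\ge1$, where $K$ always runs over $1,2,4,\dots$. Put $\Delta_K=\eta(|D|/K)$.

## 2. The global flow: proof of Theorem 1

The operator $J$ is bounded on $C^\alpha$, because the Hilbert transform is. So the right side of (1) is a continuous polynomial on $X=\mathcal C^\alpha$ and on $X=H^\sigma$ for $\sigma>1/2$, with
$$\|J(u+u^2)\|_X\lesssim(1+\|u\|_\infty)\|u\|_X.\tag{3}$$
ODE theory gives local existence, uniqueness and analytic dependence. Solutions continue, with their regularity, as long as $\|u\|_\infty$ stays bounded. By density and continuous dependence, it suffices to bound $\|u(t)\|_{C^\alpha}$ for smooth solutions, locally uniformly in $t$, in terms of $\|u_0\|_{C^\alpha}$.

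Let $P_+$ be the projection onto frequencies $n\ge0$, let $P_-=1-P_+$, and let $H_f=P_-fP_+$. Write $\mathfrak S_p$ for the Schatten classes. We have
$$\|H_f\|\le\|f\|_\infty,\qquad \|H_f\|_{\mathfrak S_2}^2=\sum_{n\ge1}n|\hat f(-n)|^2,\qquad \operatorname{rank}H_{\Delta_Kf}\le2K.$$
Fix $\max(2,1/\alpha)<p<\infty$. Summing over dyadic pieces gives
$$\|H_f\|_{\mathfrak S_p}\lesssim\sum_KK^{1/p-\alpha}\|f\|_{C^\alpha}\lesssim\|f\|_{C^\alpha},\tag{4}$$
$$\|H_{(1+|D|)^{-1}g}\|_{\mathfrak S_{p'}}\lesssim\sum_KK^{1/p'-1/2}K^{-1/2}\|g\|_2\lesssim\|g\|_2.\tag{5}$$

Let $T_\pm=P_\pm uP_\pm$. These operators are self-adjoint, and inserting $1=P_++P_-$ gives $H_{u^2}=T_-H_u+H_uT_+$. Since $\omega(n)=-1+(1+|n|)^{-1}$ for $n<0$,
$$\partial_tH_u=i(1+T_-)H_u+iH_uT_+-iH_r,\qquad r=(1+|D|)^{-1}(u+u^2).$$
Define unitary operators by $\dot U_-=-iU_-(1+T_-)$, $\dot U_+=-iT_+U_+$ and $U_\pm(0)=1$. Then
$$U_-H_{u(t)}U_+=H_{u_0}+B(t),\qquad B(t)=-i\int_0^tU_-H_rU_+\,d\tau.$$

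The quantity $E^2/4\pi=\frac12\|u\|_2^2+\|H_u\|_{\mathfrak S_2}^2$ is conserved. When we expand $\|H_{u_0}+B\|_{\mathfrak S_2}^2$ in this conservation law, the uncontrolled term $\|H_{u_0}\|_{\mathfrak S_2}^2$ cancels:
$$\tfrac12\|u(t)\|_2^2+\|B(t)\|_{\mathfrak S_2}^2=\tfrac12\|u_0\|_2^2-2\operatorname{Re}\operatorname{Tr}\big(H_{u_0}^*B(t)\big).$$
Put $m(t)=\|H_{u(t)}\|$, so that $m\le\|u_0\|_\infty+\|B\|_{\mathfrak S_2}$. Hölder's inequality for Schatten norms, (4) and (5) give
$$m(t)^2\lesssim\|u_0\|_\infty^2+\|u_0\|_{C^\alpha}\int_0^t\|u+u^2\|_2\,d\tau.$$
Now $H_u1=\bar w$ and $H_uw=P_-|w|^2$. Hence $\|w\|_2\le m$ and
$$\|w\|_4^4=\|w\|_2^4+2\|H_uw\|_2^2\le3m^4.$$
Thus $\|u+u^2\|_2\lesssim1+m^2$. Gronwall's inequality gives $m(t)\le Ce^{Ct}$, with $C$ depending only on $\alpha$ and $\|u_0\|_{C^\alpha}$.

By Nehari's theorem [12], there is $\varphi\in L^\infty$ with $P_-\varphi=\bar w$ and $\|\varphi\|_\infty=m$. So $\|\Delta_Ku\|_\infty\lesssim\min(m,K^{-\alpha}\|u\|_{C^\alpha})$, and therefore
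$$\|u\|_\infty\lesssim(1+m)\log(e+\|u\|_{C^\alpha}).$$
Inserting this in (3) and applying Gronwall's inequality to $\log(e+\|u\|_{C^\alpha})$ gives the required bound. ∎

## 3. Singularity: proof of Theorem 2(a)

Fix $0<s\le1/2$ and $4s/5<\alpha<s$. For a solution $u$ with data $u_0=w_0+\bar w_0\in\mathcal C^\alpha$, put
$$\theta(t,x)=t+2\int_0^tu(\tau,x)\,d\tau,\qquad A(t,x)=\int_0^te^{i\theta(\tau,x)}\,d\tau.$$
Fix a smooth $\chi$ that is positive on $(1,4)$ and zero elsewhere. Let $N_j=16^j$ and
$$Z_L(u)=\frac1L\sum_{j=1}^LN_j^{4s}\,|\chi_{N_j}u|^2\chi_{N_j}u .$$
This statistic will distinguish the two measures. The average over scales is what handles $s=1/2$.

**Proposition 4.** There is $\gamma>0$ such that, for every $t\ge0$ and every trigonometric polynomial $\phi$,
$$\int_{\mathbb T}\phi\,Z_L(\Phi_tu_0)\longrightarrow i\gamma\int_{\mathbb T}\phi\,e^{-i\theta(t)}A(t)$$
in $\mu_s$-probability as $L\to\infty$.

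### 3.1. A deterministic expansion

With $k$ as in (2), define $z_N=\chi_Nw_0$ and
$$q_N=\int k(h)(\delta_{h/N}w_0)^2\,dh=\chi_N(w_0^2)-2w_0z_N,$$
$$r_N=\int k(h)|\delta_{h/N}w_0|^2\,dh=\chi_N(|w_0|^2)-\bar w_0z_N.$$
Thus $z_N=O(N^{-\alpha})$ and $q_N,r_N=O(N^{-2\alpha})$.

**Lemma 5.** Uniformly in $x$, $h\in\mathbb R$, $N\ge1$ and bounded $t$, with constants depending on $u_0$,
$$\delta_h\theta=2\bar A\,\delta_hw_0+2A\,\delta_h\bar w_0+O(|h|^{2\alpha}),\tag{6}$$
$$e^{i\theta}\chi_Nu=z_N-i\bar Aq_N-2iAr_N+O(N^{-3\alpha}).\tag{7}$$

*Proof.* Since $\omega(n)=1-(1+n)^{-1}$ for $n>0$, we have
$$\partial_t\chi_Nu=-i\chi_N(u+u^2)+O(N^{-1-\alpha}).$$
Also $\chi_N(u^2)=2u\chi_Nu+\int k(h)(\delta_{h/N}u)^2dh$. Hence
$$e^{i\theta(t)}\chi_Nu(t)=\chi_Nw_0-i\int_0^te^{i\theta(\tau)}\int k(h)\big(\delta_{h/N}u(\tau)\big)^2dh\,d\tau+O(N^{-1-\alpha}).\tag{8}$$
This holds for any cutoff in $C_c^\infty(0,\infty)$. Applying it to $\eta(\xi)$ and to $i\xi\eta(\xi)$ gives
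$$\eta_Kw=e^{-i\theta}\eta_Kw_0+O(K^{-2\alpha}),\qquad \partial_x\eta_Kw=e^{-i\theta}\partial_x\eta_Kw_0+O(K^{1-2\alpha}).$$

Let $0<|h|\le1$, and recall that $\theta(t)\in C^\alpha$. By the second formula, integrated from $x$ to $x+h$, the difference $\delta_h\eta_Kw-e^{-i\theta}\delta_h\eta_Kw_0$ is
$$O\big(|h|K^{1-2\alpha}+|h|^{1+\alpha}K^{1-\alpha}\big).$$
By the first formula it is also $O(K^{-2\alpha}+|h|^\alpha K^{-\alpha})$. Use the former bound for $K\le1/|h|$ and the latter otherwise. Since $2\alpha<1$, summation gives
$$\delta_hw=e^{-i\theta}\delta_hw_0+O(|h|^{2\alpha}).$$
This is trivial for $|h|>1$. Adding the conjugate and integrating in time proves (6). We also obtain
$$(\delta_hu)^2=e^{-2i\theta}(\delta_hw_0)^2+2|\delta_hw_0|^2+e^{2i\theta}(\delta_h\bar w_0)^2+O(|h|^{3\alpha}).$$
Insert this in (8). The third term contributes nothing, because $\chi_N$ annihilates $\bar w_0$ and $\bar w_0^2$. This proves (7). ∎

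Define
$$X_N=N^{4s}|z_N|^2z_N,$$
$$Y_N=N^{4s}\big(z_N^2\bar q_N-4|z_N|^2r_N\big),\qquad \tilde Y_N=N^{4s}\big(z_N^2\bar r_N-|z_N|^2q_N\big).$$
By (7),
$$N^{4s}|\chi_Nu|^2\chi_Nu=e^{-i\theta}\big(X_N+iAY_N+2i\bar A\tilde Y_N\big)+O(N^{4s-5\alpha}),\tag{9}$$
and the error tends to zero.

From now on $u_0$ has law $\mu_s$. The fields $X_N,Y_N,\tilde Y_N$ are then stationary in $x$.

### 3.2. The quartic terms

Put $\sigma_n=n^{-2s-1}$ and $c_n=\chi(n/N)$, and let $a_N=\sum c_n\sigma_n$ and $b_N=\sum c_n^2\sigma_n$. By Riemann sums, $N^{4s}a_Nb_N$ has a limit $\beta$. Wick's formula gives
$$\mathbb E[\bar w_0|z_N|^2z_N]=2a_Nb_N,$$
$$\mathbb E[z_N^2\bar q_N]=2\sum_{m,n\ge1}c_mc_nc_{m+n}\sigma_m\sigma_n-4a_Nb_N,$$
$$\mathbb E[|z_N|^2r_N]=\sum_{m,n\ge1}c_mc_nc_{m+n}\sigma_m\sigma_{m+n}-2a_Nb_N.$$
The law of $w_0$ is invariant under constant phase rotations, so $\mathbb E\tilde Y_N=0$. Symmetrising the last sum in $m,n$, we obtain
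$$\mathbb E[\bar w_0X_N]\to2\beta,\qquad \mathbb EY_N\to\gamma+4\beta,\tag{10}$$
where
$$\gamma=2\iint\chi(\xi)\chi(\zeta)\chi(\xi+\zeta)\,\frac{(\xi+\zeta)^{2s+1}-\xi^{2s+1}-\zeta^{2s+1}}{(\xi\zeta(\xi+\zeta))^{2s+1}}\,d\xi\,d\zeta.$$
Since $s>0$, we have $\gamma>0$.

**Lemma 6.** For any random $G\in L^2(\mathbb T)$, possibly depending on $u_0$, the following limits hold in probability:
$$\frac1L\sum_{j\le L}\int GY_{N_j}\to(\gamma+4\beta)\int G,\qquad \frac1L\sum_{j\le L}\int G\tilde Y_{N_j}\to0.$$

*Proof.* Both $Y_N(x)$ and $\tilde Y_N(x)$ are integrals, against fixed Schwartz weights, of quartic monomials in the Gaussians $N^s\delta_{h/N}w_0(x)$ and their conjugates. These Gaussians have variance $O(|h|^{2s})$. So $Y_N(x)$ and $\tilde Y_N(x)$ have bounded second moments.

The covariance function $\sum\sigma_ne^{inx}$ of $w_0$ is smooth on $\mathbb T\setminus\{0\}$. For fixed $x\ne x'$ and fixed $h,h'$, the covariance of $N^s\delta_{h/N}w_0(x)$ and $N^s\delta_{h'/N}w_0(x')$ is therefore $O(N^{2s-2})$. By Wick's formula and dominated convergence, $\operatorname{Cov}(Y_N(x),Y_N(x'))\to0$.

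It follows that $\Xi_L=L^{-1}\sum_{j\le L}(Y_{N_j}-\mathbb EY_{N_j})$ satisfies $\sup_L\mathbb E\|\Xi_L\|_2^2<\infty$, and that each Fourier coefficient of $\Xi_L$ tends to zero in mean square. Approximating $G$ in $L^2(\mathbb T)$ by its Fourier partial sums shows that $\int G\,\Xi_L\to0$ in probability. Now use (10). The argument for $\tilde Y_N$ is identical. ∎

### 3.3. The cubic term

**Lemma 7.** Let $F,F_1,F_2$ be random functions in $C^\alpha$ such that, almost surely and uniformly in $x$ and $h$,
$$\delta_hF=F_1\delta_hw_0+F_2\delta_h\bar w_0+O(|h|^{2\alpha}).$$
Then $L^{-1}\sum_{j\le L}\int FX_{N_j}\to2\beta\int F_2$ in probability.

*Proof.* **A variance bound.** Let $\xi$ be one of $1$, $K^s\eta_Kw_0$ and $K^s\overline{\eta_Kw_0}$. The fields $\xi$ and $N^sz_N$ have bounded second moments. By Poisson summation, the covariance of $N^sz_N(x)$ with $N^sz_N(x')$, with $\xi(x')$, or with their conjugates is $O((1+N|x-x'|)^{-2})$. Here $|x-x'|$ is the distance on $\mathbb T$, and the covariance with $\xi$ vanishes unless $K$ is comparable to $N$.

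Every term in Wick's formula for $\operatorname{Cov}((\xi X_N)(x),(\xi X_N)(x'))$ contains such a factor. This is clear if $\xi=1$. Otherwise at least two pairs join $x$ to $x'$, and at most one of them joins $\xi$ to $\xi$. So this covariance is $O(N^{2s}(1+N|x-x'|)^{-2})$. Integrating gives
$$\operatorname{Var}\widehat{\xi X_N}(n)\lesssim N^{2s-1},$$
uniformly in $n$ and $K$.

The fields $\xi X_{N_j}$ are uncorrelated for distinct $j$. Indeed, $(K/2,2K)$ meets at most one of the disjoint intervals $(N_j,4N_j)$. So, of two fields $X_{N_j}$ and $X_{N_{j'}}$, one is independent of the pair formed by $\xi$ and the other field, and it has mean zero. Put
$$X^K=\frac1L\sum_{j\le L,\ 16N_j>K}X_{N_j}.$$
Since $s\le1/2$, we conclude that
$$\operatorname{Var}\widehat{\xi X^K}(n)\lesssim L^{-1}K^{2s-1}.\tag{11}$$

**Decomposition of $F$.** The spectrum of $X_N$ lies in $|n|<7N$. So the quantity in the lemma equals
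$$\hat F(0)\int X^1+\sum_K\int(\Delta_KF)X^K.$$
The first term tends to zero by (11).

Let $S_KF_i=\hat F_i(0)+\sum_{K'\le K}\Delta_{K'}F_i$, so that $\|F_i-S_KF_i\|_\infty=O(K^{-\alpha})$. Integrating the hypothesis against the kernel of $\Delta_K$ gives
$$\Delta_KF=(S_KF_1)\,\eta_Kw_0+(S_KF_2)\,\overline{\eta_Kw_0}+R_K,\qquad \|R_K\|_\infty\le C_*K^{-2\alpha}.$$
Here and below, $C_*$ is an almost surely finite random constant that does not depend on $K$ or $L$. The spectrum of $R_K$ lies in $|n|\le4K$. Hence
$$\sum_K\Big|\int R_KX^K\Big|\le C_*\sum_KK^{-2\alpha}\Big(\sum_{|n|\le4K}|\widehat{X^K}(n)|^2\Big)^{1/2}.$$
By (11), the sum multiplying $C_*$ has expectation $\lesssim L^{-1/2}\sum_KK^{s-2\alpha}\lesssim L^{-1/2}$.

Next let $W_K$ be either $(\eta_Kw_0)X^K$ or $\overline{\eta_Kw_0}\,X^K$, minus its expectation. By (11), $\mathbb E|\hat W_K(n)|^2\lesssim(KL)^{-1}$. Since $\sum(1+|n|)^\alpha|\hat F_i(n)|^2<\infty$,
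$$\sum_K\Big|\int(S_KF_i)W_K\Big|\le C_*\sum_K\Big(\sum_{|n|\le2K}(1+|n|)^{-\alpha}|\hat W_K(n)|^2\Big)^{1/2}.$$
The sum multiplying $C_*$ has expectation $\lesssim L^{-1/2}\sum_KK^{-\alpha/2}\lesssim L^{-1/2}$. So all these terms tend to zero in probability.

It remains to account for the subtracted expectations, which are constant in $x$. Phase invariance gives $\mathbb E[(\eta_Kw_0)X^K]=0$. Also $\mathbb E[\overline{\eta_Kw_0}X_N]=0$ when $K\ge16N$. Therefore, by (10),
$$\sum_K\mathbb E\big[\overline{\eta_Kw_0}X^K\big]=\frac1L\sum_{j\le L}\mathbb E[\bar w_0X_{N_j}]\to2\beta.$$
Since $\int S_KF_2=\int F_2$, the lemma follows. ∎

*Proof of Proposition 4.* Let $F=\phi e^{-i\theta(t)}$. By (6) and Taylor's formula, Lemma 7 applies with $F_1=-2iF\bar A$ and $F_2=-2iFA$. Combining (9) with Lemmas 6 and 7, the limit is
$$-4i\beta\int FA+i(\gamma+4\beta)\int FA=i\gamma\int FA.\qquad∎$$

### 3.4. The limit is nonzero

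**Lemma 8.** For each $t>0$, $A(t,0)\ne0$ almost surely.

*Proof.* By Theorem 1, $a(u_0)=A(t,0)$ is a real-analytic function on $\mathcal C^\alpha$. We first check that it is not identically zero. We have $a(0)=\int_0^te^{i\tau}d\tau$, which is nonzero unless $t\in2\pi\mathbb Z$. If $t\in2\pi\mathbb Z$, the derivative of $a$ at $0$ in the direction $\cos nx$ is
$$2i\int_0^te^{i\tau}\,\frac{\sin(\omega(n)\tau)}{\omega(n)}\,d\tau.$$
As $n\to\infty$ this tends to $2i\int_0^te^{i\tau}\sin\tau\,d\tau=-t\ne0$.

Let $V_M$ be the space of real mean-zero trigonometric polynomials of degree at most $M$. On each slice $u_0+V_M$, the function $a$ either vanishes identically or has a Lebesgue-null zero set. By Fubini's theorem, for almost every $u_0$ with $a(u_0)=0$, the function $a$ vanishes on $u_0+V_M$ for all $M$. The union of these slices is dense, so any such $u_0$ would force $a\equiv0$. Hence $\mu_s(a=0)=0$. ∎

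To finish, fix $t>0$. Choose a subsequence $L_l$ along which the convergence in Proposition 4 is almost sure, at both times $0$ and $t$, and for all $\phi=e^{inx}$. Consider the Borel set
$$\mathcal G=\Big\{u\in\mathcal C^\alpha:\ \lim_{l\to\infty}\int e^{inx}Z_{L_l}(u)=0\ \text{ for all }n\in\mathbb Z\Big\}.$$
Since $A(0,\cdot)=0$, we have $\mu_s(\mathcal G)=1$. By Lemma 8, the continuous function $e^{-i\theta(t)}A(t)$ almost surely has a nonzero Fourier coefficient. So $\mu_s(\Phi_t^{-1}\mathcal G)=0$. This proves Theorem 2(a). ∎

## 4. The density: proofs of Theorems 2(b), 3(a) and 3(c)

From now on $s>1/2$ and $\mu=\mu_s$. We work on $H^\sigma$ for a fixed $\sigma\in(1/2,s)$.

Suppose $n_1+n_2+n_3=0$ and $|n_1|\ge|n_2|\ge|n_3|>0$. The function $|\xi|^{2s+1}\omega(\xi)$ is odd and has derivative $O(|\xi|^{2s})$. Hence, as in [1],
$$|\Psi|\lesssim|n_1|^{2s}|n_3|.\tag{12}$$
Summing over all nonzero triples with sum zero, we get
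$$\Sigma:=\sum\frac{\Psi^2}{|n_1n_2n_3|^{2s+1}}\lesssim\sum_{0<|n_3|\le|n_1|}|n_1|^{-2}|n_3|^{1-2s}<\infty.$$
No two frequencies in such a triple sum to zero, so $Q_N$ lies in the third Wiener chaos. Thus $Q_N$ converges in $L^2(\mu)$. By hypercontractivity it converges in every $L^r(\mu)$, $r<\infty$, and $\|Q\|_{L^r}\lesssim r^{3/2}$. We fix a Borel version of $Q$.

The next lemma is a version of the exponential estimate in [1], valid for all $s>1/2$ and uniform in $R\ge1$.

**Lemma 9.** There are $C_s$, depending only on $s$, and $\Gamma$, depending only on $s$ and $\rho=\min(R,1)$, such that
$$\sup_N\int_{B_R}\exp\Big(\frac{|Q_N|}{C_sR}\Big)d\mu\le\Gamma.$$

*Proof.* Regard $Q_N$ also as a symmetric trilinear form. Let $V\in\mathcal H$ and $v_n=|n|^{s+1/2}|\hat V(n)|$. By (12), and because the two largest frequencies are comparable,
$$|Q_N(V)|\lesssim\sum_{n\ne0}\frac{v_n^2}{|n|}\sum_{|l|\le|n|}|l||\hat V(l)|\lesssim E(V)\|V\|_{\mathcal H}^2.$$
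By Cauchy–Schwarz, $|Q_N(Y,V,V)|\le\nu(Y)\|V\|_{\mathcal H}^2$, where
$$\nu(Y)^2=\sum\frac{\Psi^2|\hat Y(n_1)|^2}{|n_2n_3|^{2s+1}}.$$

If $Y$ has law $\mu$, then $\nu(Y)$, $Q_N(Y)$ and $\|Q_N(Y,Y,\cdot)\|_{\mathcal H^*}$ have second moments $O(\Sigma)$. Moreover, $E(Y)^2+\nu(Y)^2$ has the form $\sum\lambda_n|g_n|^2$ with $\sum\lambda_n<\infty$, so it is at most $\rho^2$ with positive probability. Hence, for $M=M(s,\rho)$ large, the set
$$G_N=\big\{E(Y)\le\rho,\ \nu(Y)\le\rho,\ |Q_N(Y)|\le M,\ \|Q_N(Y,Y,\cdot)\|_{\mathcal H^*}\le M\big\}$$
has measure at least $c(s,\rho)>0$, for all $N$.

Let $\mathcal K$ be the unit ball of $\mathcal H$ and $\mathcal N$ the standard normal distribution function. The Gaussian isoperimetric inequality says that $\mu(G)\ge\mathcal N(a)$ implies $\mu(G+r\mathcal K)\ge\mathcal N(a+r)$. So, outside a set of measure at most $C(s,\rho)e^{-r^2/4}$, we can write $u=Y+V$ with $Y\in G_N$ and $\|V\|_{\mathcal H}\le r$. If also $u\in B_R$, then $E(V)\le2R$, and
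$$|Q_N(u)|\le M+3Mr+3\rho r^2+CRr^2\le C'(s,\rho)+C_1(s)Rr^2.$$
Integrating this tail bound proves the lemma with $C_s=8C_1(s)$. ∎

Let $\Pi_N$ be the projection onto $|n|\le N$, and let $\Phi_t^N$ be the flow of
$$\partial_tu=-\Pi_NJ\big(\Pi_Nu+(\Pi_Nu)^2\big).$$
It fixes the high modes, conserves $E$, and is divergence-free in the low modes. By Gronwall's inequality in the algebra $H^\sigma$, we have $\Phi_t^Nu\to\Phi_tu$ in $H^\sigma$, locally uniformly in $t$. Along $\Phi^N_t$, symmetrisation gives $\frac d{dt}\frac12\|\Pi_Nu\|_{\mathcal H}^2=Q_N(u)$. Hence
$$(\Phi_t^N)_\#\mu=f_t^N\mu,\qquad f_t^N=\exp\int_0^tQ_N\circ\Phi^N_{-\tau}\,d\tau.$$

**Uniform bounds.** Put $\Lambda=C_sR$, and fix $T>0$ and $q>e^{\Lambda T}$. For $0\le t\le T$, let $p(t)$ be the exponent conjugate to $qe^{\Lambda(t-T)}$. Then $\dot p=-\Lambda p(p-1)$. Set
$$I(t)=\int_{B_R}(f_t^N)^{p(t)}d\mu=\int_{B_R}\exp\Big((p(t)-1)\int_0^tQ_N\circ\Phi_\tau^N\,d\tau\Big)d\mu.$$
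Since $Q_N$ is bounded on $B_R$, we may differentiate the second expression and change variables back:
$$\dot I=\int_{B_R}(f_t^N)^p\big(\dot p\log f_t^N+(p-1)Q_N\big)d\mu.$$
Apply $ab\le a\log a+e^b$ with $a=(f_t^N)^p$ and $b=Q_N/\Lambda$. The logarithmic terms cancel, and Lemma 9 gives
$$\dot I\le\Lambda(p-1)\Gamma=-\Gamma\dot p/p.$$
Thus $I\le C_0:=1+\Gamma\log p(0)$. Since $p(t)\ge q'$, and by time reversal, for $|t|\le T$ we have
$$\|f_t^N\mathbf 1_{B_R}\|_{L^{q'}}\le C_0,\qquad \int_{B_R}|G\circ\Phi_t^N|\,d\mu\le C_0\|G\|_{L^q}.\tag{13}$$
The second bound passes to $\Phi_t$, first for bounded continuous $G$ and then, by approximation, for all Borel $G$.

**Passage to the limit.** In particular, $Q(\Phi_\tau u)$ is integrable on $[-T,T]\times B_R$. For every $M$, (13) gives
$$\int_{B_R}|Q_N\circ\Phi_\tau^N-Q\circ\Phi_\tau|\,d\mu\le C_0\|Q_N-Q_M\|_{L^q}+C_0\|Q-Q_M\|_{L^q}+\int_{B_R}|Q_M\circ\Phi_\tau^N-Q_M\circ\Phi_\tau|\,d\mu.$$
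The function $Q_M$ is continuous and bounded on $B_R$. Integrate in $\tau$, let $N\to\infty$, and then let $M\to\infty$. This shows that $f_t^N\to f_t$ in measure on $B_R$, with $f_t$ defined by the formula in Theorem 2(b).

By (13), the convergence holds in $L^1(B_R,\mu)$, and $f_t\mathbf 1_{B_R}\in L^{q'}$. Hence $\int_{B_R}G\circ\Phi_t\,d\mu=\int_{B_R}Gf_t\,d\mu$ for bounded continuous $G$. Letting $R\to\infty$ identifies the density, which is positive almost everywhere. This proves Theorem 2(b). Taking $T=|t|$ and $q=p'$ proves Theorem 3(a).

**Logarithmic moments.** For integers $R\ge1$, take $q=2e^{C_sRT}$. Then $C_0$ does not depend on $R$. Split the space into the shells $R-1<E\le R$. Cauchy–Schwarz, (13) and Fernique's theorem give, for $|\tau|\le T$,
$$\int|Q\circ\Phi_\tau|^kd\mu\lesssim\sum_{R\ge1}\mu(E>R-1)^{1/2}\|Q\|_{L^{2kq}}^k\lesssim_k\sum_{R\ge1}e^{-cR^2}e^{3kC_sRT/2}<\infty.$$
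Since $\log f_t=\int_0^tQ\circ\Phi_{-\tau}\,d\tau$ and $(\log f_t)\circ\Phi_t=\int_0^tQ\circ\Phi_\tau\,d\tau$, Theorem 3(c) follows. ∎

## 5. Failure of integrability: proof of Theorem 3(b)

We construct solutions in $B_R$ whose Cameron–Martin norm is large and grows by a definite factor. We then compare the Gaussian measures of their neighbourhoods at times $0$ and $t$.

Fix $t>0$. Let $\|f\|_{\mathcal W}=\sum|\hat f(n)|$ be the Wiener algebra norm, so that $H^\sigma\subset\mathcal W$. For a smooth solution $U$, define its phase by
$$\vartheta(\tau)=\tau+2\int_0^\tau U(\tau',0)\,d\tau'.$$

### 5.1. Adding a concentrated profile

Given $U$ and a real $\kappa\ne0$, define functions on $[0,t]$ by
$$\dot\psi=\dot\vartheta+\kappa\sin\psi,\quad\psi(0)=0,\qquad y=\exp\Big(-\kappa\int_0^\tau\cos\psi\Big),$$
$$c=i\kappa ye^{-i\psi},\qquad\zeta=1+i\int_0^\tau c.$$
Direct differentiation shows that
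$$\operatorname{Re}\zeta=y>0,\qquad i\dot c=\dot\vartheta c+|c|^2/y.\tag{14}$$
Let $V_\varepsilon(\tau)$ be the real mean-zero function with $\hat V_\varepsilon(\tau,n)=\varepsilon ce^{-n\varepsilon\zeta}$ for $n\ge1$. Then $\|V_\varepsilon\|_{\mathcal W}\le2|\kappa|$. As $\varepsilon\to0$, Riemann sums give, uniformly in $\tau$,
$$V_\varepsilon(\tau,0)\to2\operatorname{Re}(c/\zeta),\qquad E\big(U(0)+V_\varepsilon(0)\big)^2\to E(U)^2+\pi\kappa^2,\tag{15}$$
$$\|V_\varepsilon(\tau)\|_{\mathcal H}^2=(d_s+o(1))\,\kappa^2(\varepsilon y(\tau))^{-2s},\qquad d_s=2\int_0^\infty\xi^{2s+1}e^{-2\xi}d\xi.\tag{16}$$

**Lemma 10.** There is $C=C(U,\kappa,t)$ such that, whenever $z\in H^\sigma$ and both $\varepsilon$ and $\|z\|_{\mathcal W}$ are at most $1/C$,
$$\sup_{0\le\tau\le t}\big\|\Phi_\tau\big(U(0)+V_\varepsilon(0)+z\big)-U(\tau)-V_\varepsilon(\tau)\big\|_{\mathcal W}\le C\Big(\|z\|_{\mathcal W}+\varepsilon\log\frac1\varepsilon\Big).$$

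*Proof.* Write $V=V_\varepsilon$. The function $U+V$ solves (1) up to the error
$$\partial_\tau V+J(\dot\vartheta V+V^2)+2J\big((U-U(\tau,0))V\big).$$
The sequence $\hat V(n)$ has total variation $O(\varepsilon)$, so $\|(e^{imx}-1)V\|_{\mathcal W}\lesssim|m|\varepsilon$. Since $U$ is smooth, the last term is $O(\varepsilon)$ in $\mathcal W$.

For $n\ge1$,
$$\widehat{V^2}(n)=\varepsilon e^{-n\varepsilon\zeta}\Big((n-1)\varepsilon c^2+\frac{2\varepsilon|c|^2}{e^{2\varepsilon y}-1}\Big)=\varepsilon e^{-n\varepsilon\zeta}\Big(n\varepsilon c^2+\frac{|c|^2}y+O(\varepsilon)\Big).$$
So (14) gives
$$i\partial_\tau\hat V(n)=\dot\vartheta\hat V(n)+\widehat{V^2}(n)+O(\varepsilon^2e^{-n\varepsilon y}),$$
and these remainders sum to $O(\varepsilon)$. The difference between $\omega(n)$ and $1$ contributes at most
$$C\sum_{n\ge1}\frac{\varepsilon e^{-n\varepsilon y/2}}{1+n}\lesssim\varepsilon\log\frac1\varepsilon.$$
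The negative modes follow by conjugation, and the zero mode of the error vanishes. Thus the whole error is $O(\varepsilon\log\frac1\varepsilon)$ in $\mathcal W$.

Finally, $\mathcal W$ is an algebra, $J$ is a contraction on it, and $U+V$ is bounded in it uniformly in $\varepsilon$. Gronwall's inequality and a continuity argument finish the proof. ∎

The profile concentrates at the full rate $\kappa$ when $\psi$ stays near $0$. The next lemma arranges this at an arbitrarily small cost in energy.

### 5.2. Cancelling the phase

**Lemma 11.** For every $b>0$ there is a smooth solution $U$ with $E(U)<b$ and $\sup_{[0,t]}|\vartheta|<b$.

*Proof.* The vector field $\mathcal F(\Theta)(\tau)=-\int_0^\tau\sin\Theta$ is bounded and globally Lipschitz on $C[0,t]$. Solve $\partial_\lambda\Theta=\mathcal F(\Theta)$ with $\Theta(0,\tau)=\tau$. Then $\Theta(\lambda,0)=0$, and $\Theta$ solves the sine-Gordon equation $\partial_\lambda\partial_\tau\Theta=-\sin\Theta$. Multiplying by $\partial_\tau\Theta$ and integrating gives
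$$\frac12\int_0^\tau|\partial_\tau\Theta(\lambda,\tau')|^2d\tau'+\int_0^\lambda\big(1-\cos\Theta(\lambda',\tau)\big)d\lambda'=\frac\tau2.$$
So the functions $\Theta(\lambda,\cdot)$, $\lambda\ge0$, are precompact in $C[0,t]$, and $\int_0^\infty\int_0^t(1-\cos\Theta)\,d\tau\,d\lambda<\infty$. Along some sequence $\lambda\to\infty$ they therefore converge uniformly to a continuous function with values in $2\pi\mathbb Z$. This limit vanishes at $0$, so it is zero. Fix $\lambda>0$ with $\|\Theta(\lambda,\cdot)\|_\infty<b/2$.

Now take any smooth solution $U$ and $0<|\kappa|\le1$. In Section 5.1 we have $\psi=\vartheta+O(|\kappa|)$, $y=1+O(|\kappa|)$, $\zeta=1+O(|\kappa|)$ and $|\zeta|\ge e^{-t}$. Hence
$$2\operatorname{Re}(c/\zeta)=2\kappa\sin\vartheta+O(\kappa^2),$$
with constants depending only on $t$. Choose $\varepsilon$ small, depending on $U$ and $\kappa$. By Lemma 10 and (15), the smooth solution $U^+$ with data $U(0)+V_\varepsilon(0)$ has phase and energy satisfying
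$$\|\vartheta^+-\vartheta+4\kappa\mathcal F(\vartheta)\|_\infty\le C(t)\kappa^2,\qquad E(U^+)^2\le E(U)^2+4\kappa^2.$$

Start from $U=0$, whose phase is $\tau$, and repeat this step $M$ times with $\kappa=-\lambda/(4M)$. The phases follow the Euler scheme for $\mathcal F$, with step $\lambda/M$ and error $O(M^{-2})$ per step. So the final phase is $\Theta(\lambda,\cdot)+O(1/M)$. The final energy satisfies $E^2\le\lambda^2/(4M)$. Take $M$ large. ∎

### 5.3. Comparison of Gaussian measures

Suppose $f_t\mathbf 1_{B_R}\in L^p(\mu)$ with $1<p<\infty$. Fix $0<\kappa<R/\sqrt\pi$, and take $b>0$ with $b^2+\pi\kappa^2<R^2$. Let $U$ be given by Lemma 11, and put
$$h_\varepsilon=U(0)+V_\varepsilon(0),\qquad v_\varepsilon=V_\varepsilon(t),\qquad D=\{\|z\|_{H^\sigma}\le\delta\}.$$
For small $\delta$ and $\varepsilon$, (15) gives $h_\varepsilon+D\subset B_R$. The set $D$ is symmetric and $\mu(D)>0$. The Cameron–Martin formula and Jensen's inequality therefore give
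$$\mu(h_\varepsilon+D)\ge\mu(D)\exp\big(-\tfrac12\|h_\varepsilon\|_{\mathcal H}^2\big).\tag{17}$$

Under $\mu$, the functional $\ell(u)=\langle u,v_\varepsilon\rangle_{\mathcal H}$ is a centred Gaussian with variance $\|v_\varepsilon\|_{\mathcal H}^2$. By (16),
$$|\ell(u)|\le\|u\|_{\mathcal W}\sup_n|n|^{2s+1}|\hat v_\varepsilon(n)|\lesssim\varepsilon^{-2s}\|u\|_{\mathcal W}\lesssim\|v_\varepsilon\|_{\mathcal H}^2\|u\|_{\mathcal W}.$$
Also $|\ell(U(t))|\lesssim\|v_\varepsilon\|_{\mathcal H}$. So Lemma 10 shows that, for $\varepsilon$ small depending on $\delta$,
$$\Phi_t(h_\varepsilon+D)\subset B_R\cap\big\{\ell\ge(1-C\delta)\|v_\varepsilon\|_{\mathcal H}^2\big\},$$
with $C$ independent of $\delta$ and $\varepsilon$. Take $\delta<1/C$. Hölder's inequality and the Gaussian tail bound give
$$\mu(h_\varepsilon+D)\le\|f_t\mathbf 1_{B_R}\|_{L^p}\exp\Big(-\frac{(1-C\delta)^2}{2p'}\|v_\varepsilon\|_{\mathcal H}^2\Big).\tag{18}$$

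By (16), as $\varepsilon\to0$ we have $\|h_\varepsilon\|_{\mathcal H}\to\infty$ and $\|v_\varepsilon\|_{\mathcal H}^2/\|h_\varepsilon\|_{\mathcal H}^2\to y(t)^{-2s}$. Compare (17) and (18), letting first $\varepsilon\to0$ and then $\delta\to0$. This gives
$$p'\ge y(t)^{-2s}=\exp\Big(2s\kappa\int_0^t\cos\psi\,d\tau\Big).$$
Since $|\psi(\tau)|\le b+\kappa\int_0^\tau|\psi|$, we have $|\psi|\le be^{\kappa t}$ on $[0,t]$. Letting $b\to0$ and then $\kappa\to R/\sqrt\pi$ yields
$$\log p'\ge\frac{2s}{\sqrt\pi}Rt.$$
This proves the first assertion of Theorem 3(b). If $f_t$ belonged to $L^p(\mu)$ for some $p>1$, this inequality would hold for every $R$, which is impossible. ∎
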